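\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{thmi}{Theorem}
\newtheorem*{cori}{Corollary}
\newtheorem*{defii}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\numberwithin{thm}{section}

\title{Oh's volume conjecture fails for tori with two radii}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Oh conjectured that a product of round circles in $\C^n$ has the least volume in its Hamiltonian isotopy class. The counterexamples of Viterbo and of Iriyeh and Ono compare one product torus with another, which requires at least three different radii. We show that the conjecture also fails for two radii. Let $T(a_1,\ldots,a_n)$ be the product of circles enclosing the areas $a_j$. For $n\ge3$ and $a<b$ we prove that
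$$
\inf_{\phi\in\mathrm{Ham}(\C^n)}\big|\phi\big(T(a,b,\ldots,b)\big)\big|\ \le\ \Big(1+\frac1\pi\Big)\cdot|T(a,\ldots,a,b)| ,
$$
where $|\cdot|$ denotes the volume. Thus for any fixed ratio $b/a>1$, the volume can be reduced by a factor that is exponential in $n$. For $n=3$ we lower the constant to $1.1922\ldots$, so that $T(a,b,b)$ is not minimizing for $b/a\ge1.44$. We obtain similar results for torus orbits in $\CP^n$. The case of equal radii is not decided by our work.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

The isoperimetric inequality in the plane says that an area preserving diffeomorphism cannot shorten a round circle. Area preserving diffeomorphisms generalize to Hamiltonian diffeomorphisms of $\C^n$, and circles generalize to the \emph{product tori}
$$
T(a_1,\ldots,a_n):=\{z\in\C^n\mid \pi|z_j|^2=a_j\ \mbox{ for } 1\le j\le n\}.
$$
This leads to the question:
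\begin{center}
\emph{``Can a Hamiltonian diffeomorphism decrease the volume of a product torus?''}
\end{center}

Oh~\cite{oh93} proved that under Hamiltonian deformations the first variation of the volume of a product torus vanishes and the second variation is nonnegative. He conjectured that the answer is always no.

Viterbo~\cite{viterbo} noticed that this conflicts with Chekanov's classification of product tori~\cite{chekanov}: for instance, $T(1,2,3)$ is Hamiltonian isotopic to the smaller torus $T(1,2,2)$. Iriyeh and Ono~\cite{iriyeh-ono} extended the argument to all tori for which the $a_j$ take at least three values. It cannot go further. If the $a_j$ take at most two values, then Chekanov's theorem shows that no Hamiltonian isotopic product torus is smaller (Remark~\ref{re:two}). These tori, beginning with $T(1,2,2)$ itself, were left open in~\cite{iriyeh-ono}.

In this paper we construct competitors that are not product tori, and use them to disprove the conjecture for two radii in every dimension $n\ge3$.

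\subsection{Least volume of product tori}

We write $|L|$ for the volume of a closed Lagrangian submanifold $L$ of a K\"ahler manifold.

\begin{defii}
The \emph{least volume} of $L$ is $V(L):=\inf_\phi|\phi(L)|$, where $\phi$ runs over the compactly supported Hamiltonian diffeomorphisms. We call $L$ \emph{minimizing} if $V(L)=|L|$.
\end{defii}

Our main result (Theorem~\ref{thm:main}) says that, as far as volume is concerned, all but one of the large circles can be exchanged for small ones. The price is a constant factor that does not depend on the number of circles exchanged.

\begin{thmi}
For $n\ge3$ and $0<a<b$, the tori $T(a,b,\ldots,b)$ and $T(a,\ldots,a,b)$ in $\C^n$ satisfy
$$
V\big(T(a,b,\ldots,b)\big)\ \le\ \Big(1+\frac1\pi\Big)\,|T(a,\ldots,a,b)|
=\Big(1+\frac1\pi\Big)\Big(\frac ab\Big)^{\frac{n-2}2}|T(a,b,\ldots,b)| .
$$
\end{thmi}

In particular, a relative difference of order $1/n$ between the two radii already destroys the minimizing property. In dimension three we have a better constant. Let $\kappa=1.1922\ldots$ be the number greater than one determined by
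\begin{equation}\label{eq:kappa}
\int_0^\pi\frac{\sin\psi}{\kappa-\sin\psi}\,d\psi=2\pi .
\end{equation}

\begin{thmi}
For $0<a<b$ we have $V(T(a,b,b))\le\kappa\,|T(a,a,b)|$. Hence $T(a,b,b)$ is not minimizing if $b/a>\kappa^2=1.421\ldots$.
\end{thmi}

\begin{example}
Since $\kappa<6/5$, there is a Hamiltonian diffeomorphism of $\C^3$ that decreases the volume of $T(1,2,2)$ by more than $15$ percent. The torus $T(2,3,3)$ is not minimizing either.
\end{example}

Together with the known results, this gives one necessary condition for all product tori (Corollary~\ref{cor:necessary}).

\begin{cori}
Let $n\ge 3$ and $a_1\le\cdots\le a_n$. If $T(a_1,\ldots,a_n)$ is minimizing, then
$$
\frac{a_2}{a_1}\cdot\frac{a_3}{a_1}\cdots\frac{a_{n-1}}{a_1}\ \le\ \Big(1+\frac1\pi\Big)^2<\frac74 .
$$
If moreover all $a_j$ are integer multiples of $a_1$, then $a_1=\cdots=a_{n-1}$.
\end{cori}

\begin{remark}
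This is not a complete classification of the minimizing product tori. We prove nothing about the tori $T(a,\ldots,a,b)$ with $a\le b$, which include the Clifford torus $T(a,\ldots,a)$. Neither do we decide the tori with two radii whose ratio lies below the bound of Theorem~\ref{thm:main}.
\end{remark}

\subsection{Torus orbits in projective space}

Every principal orbit of the diagonal torus in $\CP^n$ is the image $T[a_0:\cdots:a_n]$ of a product torus $T(a_0,\ldots,a_n)\subseteq\C^{n+1}$. Ono~\cite{ono} proved that all these orbits are stable and locally minimize volume under Hamiltonian deformations. Since $\CP^n$ is compact, we have to control how much room our isotopies need. Doing so, we obtain the following (Theorem~\ref{thm:CP} and Corollary~\ref{cor:CP}).

\begin{thmi}
Suppose that three of the numbers $a_0,\ldots,a_n$ are equal to $b$ and another one is at most $b/4$. Then the orbit $T[a_0:\cdots:a_n]$ is not minimizing in $\CP^n$. In particular, this applies to $T[a:b:\cdots:b]$ for $n\ge3$ and $b\ge4a$.
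\end{thmi}

\subsection{Link to twist tori}

By Chekanov's theorem, the number of smallest circles of a product torus is a Hamiltonian invariant. So $T(a,b,\ldots,b)$ cannot be moved onto $T(a,\ldots,a,b)$. It can, however, be moved onto the product of the circle $T(b)$ with a \emph{twist torus} in $\C^{n-1}$ (Theorem~\ref{thm:isotopy}).

A twist torus is described by a closed curve in a half strip, and its volume is a weighted length of this curve. When the curve approaches a rectangle, the twist torus approaches the union of $T(a,\ldots,a)$ with two copies of a truncated cone. In every dimension, the volume of this cone is $\frac1{2\pi}$ times that of $T(a,\ldots,a)$. This explains the constant $1+\frac1\pi$. For twist tori in $\C^2$ we solve the weighted isoperimetric problem exactly, which produces the constant $\kappa$ (Proposition~\ref{prop:plane}).

\subsection{Related work}

The closest earlier works are~\cite{viterbo} and~\cite{iriyeh-ono}; the latter also treats torus orbits in $\CP^n$ by comparing them with other orbits. Twist tori are due to Chekanov~\cite{chekanov}, see also Eliashberg and Polterovich~\cite{el-po} and Chekanov and Schlenk~\cite{ch-sch:twist}. We claim no novelty for the basic move in \S\ref{se:move}, a swap of two circles conjugated by a shear. It is the mechanism behind the isotopies between product tori in~\cite{chekanov,ch-sch:tame}. It is also an instance of the symmetric probes of Abreu, Borman and McDuff~\cite{abm}, which Brendel~\cite{brendel} has used to classify toric fibres, including those of $\C^2\times T^*S^1$. Our contribution consists of the volume estimates and their consequences for Oh's conjecture.

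In the positive direction, the kinematic formula combined with Floer theory shows that $\R\mathrm{P}^n\subseteq\CP^n$ is minimizing (Kleiner and Oh~\cite{oh90}), and so is the product of equators in $S^2\times S^2$ (Iriyeh, Ono and Sakai~\cite{ios}). For product tori in $\C^2$ we refer to Anciaux~\cite{anciaux} and to Evans, Lotay and Schulze~\cite{els}, and for the related Lagrangian Willmore problem to Lee and Yeon~\cite{lee-yeon}. A proof that the Clifford torus in $\CP^2$ is minimizing has recently been proposed in~\cite{cp2}.

\section{Preliminaries}

\subsection{Action-angle coordinates}

We put $\TT:=\R/\Z$ and write a nonzero coordinate of $z\in\C^n$ as
$$
z_j=\sqrt{p_j/\pi}\;e^{2\pi i\theta_j},\qquad p_j>0,\quad\theta_j\in\TT .
$$
The symplectic form and the Euclidean metric are then
\begin{equation}\label{eq:metric}
\omega=\sum_j dp_j\wedge d\theta_j,\qquad
\sum_j|dz_j|^2=\sum_j\Big(\frac{dp_j^2}{4\pi p_j}+4\pi p_j\,d\theta_j^2\Big).
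\end{equation}
In particular,
\begin{equation}\label{eq:volT}
|T(a_1,\ldots,a_n)|=\prod_{j=1}^n\sqrt{4\pi a_j}.
\end{equation}
We denote by $B^{2n}(R):=\{z\in\C^n\mid\pi\|z\|^2<R\}$ the open ball of capacity $R$.

\subsection{Exact isotopies}

Let $L$ be a closed manifold and $(M,\omega)$ a symplectic manifold. A smooth family of Lagrangian embeddings $f_s\colon L\to M$ is an \emph{exact isotopy} if the $1$-form $\omega(\partial_sf_s,df_s(\cdot))$ on $L$ is exact for all $s$. Hamiltonian flows give exact isotopies. Conversely, for every exact isotopy there is a compactly supported Hamiltonian isotopy $\phi_s$ of $M$ with $\phi_s(f_0(L))=f_s(L)$, see~\cite[\S3.6]{oh:book}. Thus $V$ is constant along exact isotopies.

Two properties are immediate from the definition. An exact isotopy remains exact when it is composed with a symplectic embedding, and also when it is multiplied with a fixed closed Lagrangian submanifold of another symplectic manifold.

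\subsection{Curves and discs in the plane}

By a \emph{curve of area $a$} we mean a smooth simple closed plane curve that encloses the area $a$. By Stokes' theorem, an isotopy of simple closed plane curves is exact iff the enclosed area is constant.

\begin{lemma}\label{le:curves}
Let $\Omega\subseteq\R^2$ be an open disc or an open rectangle. Any two curves of area $a$ in $\Omega$ are exactly isotopic within $\Omega$.
\end{lemma}

\begin{proof}
The two curves are ambiently isotopic in $\Omega$. So there is a smooth family of diffeomorphisms $\psi_s\colon\R^2\to\Omega$ such that $\psi_0$ and $\psi_1$ map the unit circle onto the given curves. The area of the image under $\psi_s$ of the disc of radius $r$ has positive derivative in $r$, and it increases from $0$ to the area of $\Omega$. Hence it equals $a$ for a unique radius $r(s)$, which depends smoothly on $s$ and satisfies $r(0)=r(1)=1$. The images of the circles of radius $r(s)$ form the required isotopy.
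\end{proof}

Throughout the paper we use the half strip
$$
S:=\{(t,\vartheta)\mid t>0,\ 0<\vartheta<1\}
$$
with the area form $dt\wedge d\vartheta$. The map $(t,\vartheta)\mapsto\sqrt{t/\pi}\,e^{2\pi i\vartheta}$ identifies $S$ symplectically with the slit plane $\C\setminus[0,\infty)$.

The following is the standard way of turning concentric circles into nested, almost rectangular curves; see Traynor~\cite{traynor} and Schlenk~\cite[\S3.1]{schlenk}. The estimate in it is only needed for our results on $\CP^n$.

\begin{lemma}\label{le:sigma}
For every disc $D\subseteq\C$ centered at the origin and every $\e>0$, there is a symplectic embedding $\sigma=(\sigma_1,\sigma_2)\colon D\to S$ such that $\sigma_1(\zeta)\le\pi|\zeta|^2+\e$ for all $\zeta\in D$.
\end{lemma}

\subsection{Projective space}\label{se:CP}

Given $A>0$, we view $\CP^n$ as the quotient of the sphere $\{z\in\C^{n+1}\mid\pi\|z\|^2=A\}$ by the unit scalars, with the induced metric and symplectic form. The choice of $A$ does not affect the ratio $V(L)/|L|$. The quotient map is a Riemannian submersion with fibres of constant length. Hence the ratio of the volumes of two Lagrangian submanifolds of $\CP^n$ equals the ratio of the volumes of their preimages in the sphere.

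The map
\begin{equation}\label{eq:ball}
B^{2n}(A)\to\CP^n,\qquad z\mapsto\Big[\sqrt{A/\pi-\|z\|^2}:z_1:\cdots:z_n\Big]
\end{equation}
is a symplectic embedding. If $A=a_0+\cdots+a_n$, it maps $T(a_1,\ldots,a_n)$ onto $T[a_0:\cdots:a_n]$.

\subsection{Chekanov's classification}

We only use the next result in Remark~\ref{re:two} and Corollary~\ref{cor:necessary}.

\begin{thm}[Chekanov~\cite{chekanov}]\label{thm:chekanov}
Two product tori in $\C^n$ are Hamiltonian isotopic iff the following data agree: the minimum $\underline a$ of the $a_j$, the number of $j$ with $a_j=\underline a$, and the subgroup of $\R$ generated by the differences $a_j-\underline a$.
\end{thm}

\begin{remark}\label{re:two}
If $\underline a<a_i<a_j$, then replacing $a_j$ by $a_j-a_i+\underline a$ preserves these data and decreases the volume. This is the argument of~\cite{viterbo,iriyeh-ono}. On the other hand, suppose that the $a_j$ take just two values $a<b$. Then a Hamiltonian isotopic product torus has the same number of entries equal to $a$, and its other entries are of the form $a+m(b-a)$ with integers $m\ge1$. So its volume is not smaller.
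\end{remark}

\section{From product tori to twist tori}

We fix $k\ge2$. Points of $\TT^{k-1}$ and $\R^{k-1}$ are indexed by $2,\ldots,k$, and we write $\one:=(1,\ldots,1)\in\R^{k-1}$.

\subsection{Twist tori}

Consider the open set
$$
U:=\big\{(u,\theta,\mu)\in\C\times\TT^{k-1}\times\R^{k-1}\ \big|\ \pi|u|^2+\mu_j>0\mbox{ for all }j\big\}
$$
with the symplectic form $\frac i2\,du\wedge d\bar u+\sum_j d\mu_j\wedge d\theta_j$. We define $F\colon U\to\C^k$ by
$$
z_1=u\,e^{-2\pi i(\theta_2+\cdots+\theta_k)},\qquad
z_j=\sqrt{|u|^2+\mu_j/\pi}\;e^{2\pi i\theta_j}\quad(2\le j\le k).
$$

\begin{lemma}\label{le:chart}
The map $F$ is a symplectomorphism onto $\{z\in\C^k\mid z_2\cdots z_k\ne0\}$, and
\begin{equation}\label{eq:norm}
\pi\|F(u,\theta,\mu)\|^2=k\pi|u|^2+\mu_2+\cdots+\mu_k .
\end{equation}
\end{lemma}

\begin{proof}
A point $z$ with $z_2\cdots z_k\neq0$ smoothly determines first $\theta$, then $u$, and then $\mu$. So $F$ is a diffeomorphism onto the stated set, and \eqref{eq:norm} is clear. For $u=\sqrt{t/\pi}\,e^{2\pi i\vartheta}\ne0$, the action-angle coordinates of the image point satisfy
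$$
p_1=t,\qquad p_j=t+\mu_j\quad (j\ge2),\qquad\theta_1+\cdots+\theta_k=\vartheta .
$$
Hence $F^*\omega=dt\wedge d\vartheta+\sum_{j\ge2}d\mu_j\wedge d\theta_j$. Thus $F$ is symplectic for $u\ne0$, and by continuity everywhere.
\end{proof}

For a simple closed curve $\gamma\subseteq\C$ and $\delta\ge0$, we obtain the Lagrangian torus
$$
L(\gamma,\delta):=F\big(\gamma\times\TT^{k-1}\times\{\delta\one\}\big)\subseteq\C^k .
$$
If $\delta>0$, the curve $\gamma$ is arbitrary. If $\delta=0$, it has to avoid the origin. For the round circle $\gamma=T(a)$ we get
\begin{equation}\label{eq:round}
L(T(a),\delta)=T(a,a+\delta,\ldots,a+\delta).
\end{equation}

\begin{defi}
The \emph{twist torus} of a smooth simple closed curve $\gamma\subseteq S$ is $\Theta_k(\gamma):=L(\gamma,0)$. In action-angle coordinates, it consists of the points satisfying
$$
p_1=\cdots=p_k=t,\qquad\theta_1+\cdots+\theta_k=\vartheta\qquad\mbox{for some }(t,\vartheta)\in\gamma .
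$$
\end{defi}

\subsection{The isotopy}\label{se:move}

\begin{thm}\label{thm:isotopy}
Let $0<a<b$ and $R>(k+1)a+kb$. Let $\gamma\subseteq S$ be a curve of area $a$ on which $kt+b<R$. Then the tori
$$
T(a,\underbrace{b,\ldots,b}_{k})\qquad\mbox{and}\qquad\Theta_k(\gamma)\times T(b)
$$
are exactly isotopic within the ball $B^{2k+2}(R)$.
\end{thm}

\begin{proof}
Put $\delta:=b-a$. By \eqref{eq:round}, the first torus is $L(T(a),\delta)\times T(b)$. The plan is to push the circle $T(a)$ into the slit plane, which is allowed because $\delta>0$, and then to use the factor $T(b)$ to change $\delta$ into $0$. We fix $\e>0$ such that
\begin{equation}\label{eq:eps}
(k+1)a+kb+3k\e<R .
\end{equation}

\smallskip
\noindent\emph{1. A chart in which $\mu$ is unrestricted.}
Let $D\subseteq\C$ be an open disc centered at the origin with area larger than $a+b$, and take $\sigma\colon D\to S$ from Lemma~\ref{le:sigma}. We choose a smooth function $g\colon\R^{k-1}\to\R$ with
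\begin{equation}\label{eq:g}
0\le g(\mu)-\max\{0,-\mu_2,\ldots,-\mu_k\}\le\e ,
\end{equation}
for instance $g(\mu)=\beta^{-1}\log(1+\sum_je^{-\beta\mu_j})$ with $\beta=\e^{-1}\log k$. To a point $(\zeta,\varphi,\mu)\in D\times\TT^{k-1}\times\R^{k-1}$ we assign $((t,\vartheta),\theta,\mu)$, where
\begin{equation}\label{eq:E}
t=\sigma_1(\zeta)+g(\mu),\qquad\vartheta=\sigma_2(\zeta),\qquad\theta_j=\varphi_j-\vartheta\,\frac{\partial g}{\partial\mu_j}(\mu).
\end{equation}
By \eqref{eq:g} we have $t>0$ and $t+\mu_j>0$, so this point lies in $U$. The assignment is injective, since $\mu$, $\zeta$, and $\varphi$ can be recovered in this order. As the Hessian of $g$ is symmetric,
$$
\sum_jd\mu_j\wedge d\theta_j=\sum_jd\mu_j\wedge d\varphi_j-dg\wedge d\vartheta ,
$$
while $dt\wedge d\vartheta=d\sigma_1\wedge d\sigma_2+dg\wedge d\vartheta$. So the assignment is symplectic.

Let $X:=\C^2\times\TT^{k-1}\times\R^{k-1}$, with coordinates $(\zeta_1,\zeta_2,\varphi,\mu)$ and the product symplectic form. Applying \eqref{eq:E} and then $F$ to $(\zeta_1,\varphi,\mu)$, and setting $z_{k+1}:=\zeta_2$, we obtain a symplectic embedding
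$$
E\colon\{(\zeta_1,\zeta_2,\varphi,\mu)\in X\mid\zeta_1\in D\}\to\C^{k+1}.
$$
At points with $\mu=m\one$, $m\in\R$, it satisfies by \eqref{eq:norm}, \eqref{eq:g}, and Lemma~\ref{le:sigma}
\begin{equation}\label{eq:room}
\pi\|E\|^2\ \le\ k\pi|\zeta_1|^2+k\max\{0,-m\}+(k-1)m+\pi|\zeta_2|^2+2k\e .
\end{equation}

\smallskip
\noindent\emph{2. Changing $\delta$ into $0$.}
For a torus $K\subseteq\C^2$ and $m\in\R$ we abbreviate
$$
[K,m]:=K\times\TT^{k-1}\times\{m\one\}\subseteq X .
$$
The shear
$$
\Psi(\zeta_1,\zeta_2,\varphi,\mu):=\big(e^{2\pi i(\varphi_2+\cdots+\varphi_k)}\zeta_1,\ \zeta_2,\ \varphi,\ \mu-\pi|\zeta_1|^2\one\big)
$$
is a symplectomorphism of $X$. Indeed, writing $p:=\pi|\zeta_1|^2$, its first component adds $dp\wedge\sum_jd\varphi_j$ to the symplectic form and its last component subtracts the same term. For all $x,y>0$ we have
$$
\Psi\big([T(x,y),m]\big)=[T(x,y),m-x].
$$

Let $Q_s\in U(2)$, $0\le s\le1$, be a smooth path from the identity to the map that swaps the two coordinates. Then
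$$
K_s:=\Psi\big([Q_sT(a,b),b]\big)\qquad\mbox{and}\qquad K'_s:=[Q_sT(b,a),0]
$$
are exact isotopies in $X$, and
$$
K_0=[T(a,b),\delta],\qquad K_1=[T(b,a),0]=K'_0,\qquad K'_1=[T(a,b),0].
$$
On all these tori we have $0\le p\le a+b$ and $\pi|\zeta_2|^2=a+b-p$. In particular, they lie in the domain of $E$. On $K_s$ we have $\mu=(b-p)\one$, so that \eqref{eq:room} gives
$$
\pi\|E\|^2\ \le\ k\max\{0,p-b\}+a+kb+2k\e\ \le\ (k+1)a+kb+2k\e .
$$
On $K'_s$ we have $\mu=0$, and \eqref{eq:room} gives $\pi\|E\|^2\le k(a+b)+2k\e$. Both bounds are less than $R$ by \eqref{eq:eps}.

For $m\in\{0,\delta\}$ let $\gamma_m\subseteq S$ be the translate of $\sigma(T(a))$ by $(g(m\one),0)$. This is a curve of area $a$ on which $t\le a+2\e$. By \eqref{eq:E},
$$
E(K_0)=L(\gamma_\delta,\delta)\times T(b),\qquad E(K'_1)=\Theta_k(\gamma_0)\times T(b).
$$
We have shown that these two tori are exactly isotopic within $B^{2k+2}(R)$.

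\smallskip
\noindent\emph{3. Moving the curves.}
By Lemma~\ref{le:curves}, the curves $T(a)$ and $\gamma_\delta$ are exactly isotopic in the disc $\{\pi|u|^2<a+3\e\}$. Since $\delta>0$, this gives an exact isotopy from $L(T(a),\delta)\times T(b)$ to $L(\gamma_\delta,\delta)\times T(b)$. By \eqref{eq:norm}, along this isotopy
$$
\pi\|z\|^2<k(a+3\e)+(k-1)\delta+b=a+kb+3k\e<R .
$$
Finally, $\gamma_0$ and $\gamma$ both lie in the rectangle $\{(t,\vartheta)\in S\mid kt+b<R\}$. Lemma~\ref{le:curves} yields an exact isotopy from $\Theta_k(\gamma_0)\times T(b)$ to $\Theta_k(\gamma)\times T(b)$, along which $\pi\|z\|^2=kt+b<R$. Concatenating the isotopies finishes the proof.
\end{proof}

\begin{remark}
The strict inequality $a<b$ is used in the third step, where a curve crosses the point $u=0$. For $a=b$ this point is not in the chart. This is why the argument says nothing about the Clifford torus.
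\end{remark}

\section{Volume of twist tori}

\subsection{Reduction to a weighted length}

We state the reduction in a form that also covers projective space. Let $q\in\R^N$, and let $v\in\Z^N$ have some entry equal to $1$. Let $I\subseteq\R$ be an open interval on which all the functions $p_j(t):=q_j+tv_j$ are positive. We put
$$
w(t):=\prod_j\sqrt{4\pi p_j(t)},\qquad G(t):=\sum_j\frac{v_j^2}{4\pi p_j(t)} .
$$
Taking the logarithmic derivative of $w$ shows that
\begin{equation}\label{eq:wG}
2\pi\,wG=w'+w\sum_j\frac{v_j(v_j-1)}{2p_j}.
\end{equation}
For a smooth simple closed curve $\gamma\subseteq I\times\TT$, let $M(\gamma)\subseteq\C^N$ be the set of points whose action-angle coordinates satisfy $p=p(t)$ and $\sum_jv_j\theta_j=\vartheta$ for some $(t,\vartheta)\in\gamma$.

\begin{lemma}\label{le:volume}
We have $\displaystyle|M(\gamma)|=\int_\gamma w\,\sqrt{G^2\,dt^2+d\vartheta^2}$.
\end{lemma}

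\begin{proof}
The points with $p=p(t)$, $t\in I$, form a submanifold $P\simeq I\times\TT^N$. By \eqref{eq:metric}, its metric is $G\,dt^2+\sum_j4\pi p_j\,d\theta_j^2$. The gradients of $t$ and of $\vartheta=\sum_jv_j\theta_j$ on $P$ are orthogonal, with squared norms $1/G$ and $G$, respectively. Hence $(t,\vartheta)\colon P\to I\times\TT$ is a Riemannian submersion for the metric $G\,dt^2+G^{-1}d\vartheta^2$ on the target.

For fixed $t$, its fibres are translates of each other in a flat torus of volume $w(t)$. By the coarea formula, each of them has the volume $w\sqrt G$. Since $M(\gamma)$ is the preimage of $\gamma$, its volume is the integral of $w\sqrt G$ along $\gamma$ with respect to the arc length of the target metric.
\end{proof}

\begin{lemma}\label{le:rectangle}
Suppose that $(0,a]\subseteq I$, that $w(t)\to0$ for $t\to0$, and that $wG$ is integrable on $(0,a)$. Then there are curves $\gamma_i\subseteq S$ of area $a$ such that $\max_{\gamma_i}t\to a$ and
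$$
|M(\gamma_i)|\to w(a)+2\int_0^awG\,dt .
$$
\end{lemma}

\begin{proof}
For small $\eta>0$ put $a_\eta:=\eta+a/(1-2\eta)$. The rectangle $[\eta,a_\eta]\times[\eta,1-\eta]\subseteq S$ has area $a$. Along its boundary, the integral in Lemma~\ref{le:volume} equals
$$
(1-2\eta)\big(w(\eta)+w(a_\eta)\big)+2\int_\eta^{a_\eta}wG\,dt ,
$$
which has the stated limit for $\eta\to0$. We round off the corners and restore the area by moving the side $t=a_\eta$ slightly. This can be done with an arbitrarily small change of the integral.
\end{proof}

\subsection{A bound in all dimensions}

We define
$$
c_k:=\inf_\gamma\frac{|\Theta_k(\gamma)|}{(4\pi a)^{k/2}},
$$
where $\gamma\subseteq S$ runs over the curves of area $a$. The denominator is the volume of $T(a,\ldots,a)\subseteq\C^k$, and by scaling, $c_k$ does not depend on $a$.

\begin{prop}\label{prop:all}
We have $c_k\le1+\frac1\pi$ for all $k\ge2$.
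\end{prop}

\begin{proof}
We have $\Theta_k(\gamma)=M(\gamma)$ for $N=k$, $q=0$, and $v=(1,\ldots,1)$. In this case $w(t)=(4\pi t)^{k/2}$, and \eqref{eq:wG} reads $2\pi wG=w'$. So the limit in Lemma~\ref{le:rectangle} is $(1+\frac1\pi)\,w(a)$.
\end{proof}

\subsection{Twist tori in dimension two}

For $k=2$ we can determine the infimum. The following elementary fact is verified in the Appendix.

\begin{lemma}\label{le:kappa}
Equation~\eqref{eq:kappa} has a unique solution $\kappa>1$, and $\kappa<6/5$.
\end{lemma}

\begin{prop}\label{prop:plane}
We have $c_2=\kappa$.
\end{prop}

\begin{proof}
We use the angle $\chi:=2\pi\vartheta\in(0,2\pi)$. For $k=2$ we have $w=4\pi t$ and $wG=2$. So Lemma~\ref{le:volume} gives $|\Theta_2(\gamma)|=2\ell(\gamma)$, and Green's theorem gives $2\pi a=\mathcal A(\gamma)$, where
$$
\ell(\gamma):=\int_\gamma\sqrt{dt^2+t^2d\chi^2},\qquad\mathcal A(\gamma):=\int_\gamma t\,d\chi
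$$
and $\gamma$ is positively oriented. Hence $c_2=\inf\ell(\gamma)/\mathcal A(\gamma)$. This ratio is invariant under rescaling $t$, so the infimum may be taken over curves of any area.

For the upper bound, consider the arc
$$
t(\psi):=\frac1{\kappa-\sin\psi},\qquad\chi(\psi):=\int_0^\psi t(s)\sin s\,ds\qquad(0\le\psi\le\pi).
$$
By \eqref{eq:kappa}, $\chi$ increases from $0$ to $2\pi$. We close up the arc along the boundary of $S$, that is, by the two segments $0\le t\le1/\kappa$ at $\chi=0$ and $\chi=2\pi$, and by the segment $t=0$. Call the resulting curve $\gamma_*$. On the arc we have
\begin{equation}\label{eq:arc}
t'=t^2\cos\psi,\qquad t\chi'=t^2\sin\psi .
\end{equation}
Therefore,
$$
\ell(\gamma_*)=\frac2\kappa+\int_0^\pi t^2\,d\psi,\qquad\mathcal A(\gamma_*)=\int_0^\pi t^2\sin\psi\,d\psi .
$$
Integrating the identity $(t\cos\psi)'=t^2-\kappa t^2\sin\psi$ over $[0,\pi]$ shows that
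\begin{equation}\label{eq:ratio}
\ell(\gamma_*)=\kappa\,\mathcal A(\gamma_*).
\end{equation}
Shrinking $\gamma_*$ slightly into $S$ and smoothing it changes $\ell$ and $\mathcal A$ arbitrarily little. This proves $c_2\le\kappa$.

For the lower bound, put $t_0:=1/\kappa$ and $t_1:=1/(\kappa-1)$, the latter being the maximum of $t$ on $\gamma_*$. On $(0,t_1]$ we define
$$
f(t):=\max\{0,\kappa t-1\}\le t,\qquad h(t):=\sqrt{1-f(t)^2/t^2}.
$$
The Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:calib}
\sqrt{dt^2+t^2d\chi^2}\ \ge\ f\,d\chi+h\,|dt| .
\end{equation}
Equality holds along $\gamma_*$. On the segments this is clear, and on the arc it follows from \eqref{eq:arc}, since there $f=\kappa t-1=t\sin\psi$ and $h=|\cos\psi|$. Hence
$$
\ell(\gamma_*)=\kappa\,\mathcal A(\gamma_*)-2\pi+2\int_0^{t_1}h\,dt ,
$$
and a comparison with \eqref{eq:ratio} yields $\int_0^{t_1}h\,dt=\pi$.

Now let $\gamma\subseteq S$ be any smooth simple closed curve, rescaled so that the range of $t$ on $\gamma$ is an interval $[\tau,t_1]$. Let $m(t)\le2\pi$ be the measure of the set of $\chi$ for which $(t,\chi)$ is enclosed by $\gamma$. Then $\mathcal A(\gamma)=\int_\tau^{t_1}m\,dt$, and $m$ vanishes below $\tau$. By \eqref{eq:calib} and Green's theorem,
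$$
\ell(\gamma)\ \ge\ \kappa\int_{t_0}^{t_1}m\,dt+2\int_\tau^{t_1}h\,dt .
$$
If $\tau\ge t_0$, the first term already equals $\kappa\,\mathcal A(\gamma)$. If $\tau<t_0$, we use that $h=1$ on $(0,t_0]$ to get
$$
2\int_\tau^{t_1}h\,dt=2\pi-2\tau\ \ge\ 2\pi\kappa\,(t_0-\tau)\ \ge\ \kappa\int_\tau^{t_0}m\,dt .
$$
In both cases $\ell(\gamma)\ge\kappa\,\mathcal A(\gamma)$.
\end{proof}

\section{Failure of volume minimization}

\subsection{Product tori}

We can now prove the main result. The first two theorems of the introduction are its special cases with $k=n-1$.

\begin{thm}\label{thm:main}
Let $T=T(a_1,\ldots,a_n)$. Suppose that $k\ge2$ of the $a_j$ are equal to $b$ and that another one is equal to $a<b$. Then
$$
\frac{V(T)}{|T|}\ \le\ c_k\Big(\frac ab\Big)^{\frac{k-1}2},
$$
where $c_2=\kappa<\frac65$ and $c_k\le1+\frac1\pi$ for all $k$. In particular, $T$ is not minimizing if $(b/a)^{k-1}>c_k^2$.
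\end{thm}

\begin{proof}
Permutations of the coordinates are unitary, so they preserve $V(T)$ and $|T|$. We may therefore write $T=T(a,b,\ldots,b)\times T'$, where the first factor lies in $\C^{k+1}$ and $T'$ is the product of the remaining circles, if there are any. Let $\gamma\subseteq S$ be a curve of area $a$. Theorem~\ref{thm:isotopy}, applied with a large $R$, shows that $T$ is exactly isotopic to $\Theta_k(\gamma)\times T(b)\times T'$. Using \eqref{eq:volT} we get
$$
\frac{V(T)}{|T|}\ \le\ \frac{|\Theta_k(\gamma)|}{(4\pi a)^{1/2}(4\pi b)^{(k-1)/2}}=\frac{|\Theta_k(\gamma)|}{(4\pi a)^{k/2}}\Big(\frac ab\Big)^{\frac{k-1}2}.
$$
We take the infimum over $\gamma$ and apply Propositions~\ref{prop:all} and~\ref{prop:plane} and Lemma~\ref{le:kappa}.
\end{proof}

\begin{cor}\label{cor:necessary}
Let $n\ge3$ and $a_1\le\cdots\le a_n$. If $T(a_1,\ldots,a_n)$ is minimizing, then
$$
a_2\cdots a_{n-1}\ \le\ \Big(1+\frac1\pi\Big)^2a_1^{\,n-2}.
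$$
If in addition all $a_j$ are integer multiples of $a_1$, then $a_1=\cdots=a_{n-1}$.
\end{cor}

\begin{proof}
By Remark~\ref{re:two}, the $a_j$ take at most two values. If $a_{n-1}=a_1$, there is nothing to prove. Otherwise the value $b:=a_n$ occurs exactly $k\ge2$ times and the other entries equal $a:=a_1$. Then $a_2\cdots a_{n-1}/a_1^{n-2}=(b/a)^{k-1}$, and Theorem~\ref{thm:main} gives the inequality. The last assertion follows because $(1+\frac1\pi)^2<2$.
\end{proof}

\subsection{Torus orbits}

In $\CP^n$ the sum of the areas is fixed, so the area given up by the shrinking circles is passed on to another coordinate. This accounts for the additional factor in the following bound.

\begin{thm}\label{thm:CP}
Let $k\ge2$, $n\ge k+1$, and let $T=T[a_0:\cdots:a_n]\subseteq\CP^n$ with
$$
a_0=c,\qquad a_1=a,\qquad a_2=\cdots=a_{k+1}=b .
$$
Suppose that $a<b$ and $ka<c$, and put $c':=c+(k-1)(b-a)$. Then
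$$
\frac{V(T)}{|T|}\ \le\ \Big(1+\frac1\pi+\frac{ka}{\pi c'}\Big)\cdot\sqrt{\frac{c'}c}\cdot\Big(\frac ab\Big)^{\frac{k-1}2}.
$$
\end{thm}

\begin{proof}
We normalize $\CP^n$ by $A:=a_0+\cdots+a_n$ and put $R:=c+a+kb$. The assumption $ka<c$ means that $R>(k+1)a+kb$. Let $T':=T(a_{k+2},\ldots,a_n)$, which is omitted if $n=k+1$. Then $B^{2k+2}(R)\times T'\subseteq B^{2n}(A)$. By Theorem~\ref{thm:isotopy}, the orbit $T$ is exactly isotopic to the image of $\Theta_k(\gamma)\times T(b)\times T'$ under the embedding \eqref{eq:ball}, for every curve $\gamma\subseteq S$ of area $a$ on which $kt+b<R$.

The preimage of this torus in the sphere of $\C^{n+1}$ consists of the points with
\begin{gather*}
p_0=c'+k(a-t),\qquad p_1=\cdots=p_k=t,\qquad p_j=a_j\quad(j>k),\\
\theta_1+\cdots+\theta_k-k\theta_0=\vartheta
\end{gather*}
for some $(t,\vartheta)\in\gamma$. This is the submanifold $M(\gamma)$ for $v=(-k,1,\ldots,1,0,\ldots,0)$, with $k$ entries equal to $1$, and for the interval $I=(0,a+c'/k)$.

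Here $w$ is a constant multiple of $t^{k/2}\sqrt{p_0}$. Since $p_0\ge c'$ on $(0,a]$, with equality at $t=a$, we have on this interval
$$
\frac{w(t)}{p_0(t)}\ \le\ \Big(\frac ta\Big)^{k/2}\frac{w(a)}{c'} .
$$
Equation~\eqref{eq:wG} now gives
\begin{align*}
2\pi\int_0^awG\,dt&=w(a)+\frac{k(k+1)}2\int_0^a\frac w{p_0}\,dt\\
&\le w(a)\Big(1+\frac{k(k+1)}{k+2}\cdot\frac a{c'}\Big)\ \le\ w(a)\Big(1+\frac{ka}{c'}\Big).
\end{align*}
The curves $\gamma_i$ of Lemma~\ref{le:rectangle} eventually satisfy $kt+b<R$, and
$$
\lim_i|M(\gamma_i)|\ \le\ w(a)\Big(1+\frac1\pi+\frac{ka}{\pi c'}\Big).
$$
By \eqref{eq:volT},
$$
\frac{w(a)}{|T(a_0,\ldots,a_n)|}=\sqrt{\frac{c'a^k}{c\,a\,b^{k-1}}} .
$$
The assertion follows, since volume ratios in $\CP^n$ can be computed in the sphere (\S\ref{se:CP}).
\end{proof}

\begin{cor}\label{cor:CP}
If three of the numbers $a_0,\ldots,a_n$ are equal to $b$ and another one is equal to $a\le b/4$, then $T=T[a_0:\cdots:a_n]$ satisfies $V(T)<0.94\,|T|$.
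\end{cor}

\begin{proof}
After permuting the coordinates, we apply Theorem~\ref{thm:CP} with $k=2$ and $c=b$, so that $c'=2b-a$. In terms of $x:=a/b\le\frac14$, the bound becomes
$$
\Big(1+\frac1\pi\cdot\frac{2+x}{2-x}\Big)\sqrt{x(2-x)}\ \le\ \Big(1+\frac9{7\pi}\Big)\frac{\sqrt7}4<0.94 ,
$$
since both factors are increasing for $0<x<1$.
\end{proof}

\section{Appendix}

\subsection{Proof of Lemma~\ref{le:kappa}}

For $x>1$ let
$$
J(x):=\int_0^\pi\frac{\sin\psi}{x-\sin\psi}\,d\psi .
$$
This function is continuous and strictly decreasing. We write $x=1/\cos\alpha$ with $0<\alpha<\pi/2$. The substitution $s=\tan(\psi/2)$ gives
$$
J(x)+\pi=\int_0^\pi\frac{d\psi}{1-\cos\alpha\sin\psi}=\int_0^\infty\frac{2\,ds}{s^2-2s\cos\alpha+1}=\frac{2(\pi-\alpha)}{\sin\alpha}.
$$
In particular, $J(x)\to\infty$ for $x\to1$. For $x=6/5$ we have $\alpha>\sin\alpha=\sqrt{11}/6>0.552$, and therefore
$$
\pi-\alpha<2.59<\frac{3\pi}2\sin\alpha .
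$$
This means that $J(6/5)<2\pi$, and the lemma follows. The formula also shows that $\kappa=1/\cos\alpha$, where $\alpha=0.5757\ldots$ solves $\pi-\alpha=\frac{3\pi}2\sin\alpha$. \qed

\end{document}
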